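\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{times}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DC}{\mathcal{C}_n}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\INF}{\mathrm{Inf}}
\newcommand{\MAXINF}{\mathrm{MaxInf}}
\newcommand{\vphi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Noise stability on the Boolean hypercube via a soft threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eldan, Mikulincer and Raghavendra that Majority is
Stablest holds with an error polynomial in the maximal influence, and we obtain a better exponent.
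The idea is to replace the function by a soft threshold of its noisy version. This preserves the
mean, loses little noise stability, and makes the discrete derivatives small. The
coordinate-by-coordinate argument of De, Mossel and Neeman then finishes the proof. Apart from
calculus and Parseval's identity, we use only Bonami's hypercontractive inequality.
\end{abstract}

\section{Introduction}

Let $\DC=\{-1,1\}^n$, with expectations and norms taken under the uniform measure. For
$\rho\in[0,1]$, call two uniform points $X,Y\in\DC$ \emph{$\rho$-correlated} if the pairs
$(X_i,Y_i)$ are independent and $\EE[X_iY_i]=\rho$. The \emph{noise operator} is
$T_\rho f(x):=\EE[f(Y)\,|\,X=x]$. It multiplies each character $\chi_A(x)=\prod_{i\in A}x_i$ by
$\rho^{|A|}$, so the \emph{noise stability} of $f=\sum_A\hat f(A)\chi_A$ can be written as
\begin{equation}\label{eq:stab}
\Stab_\rho(f):=\EE[f\,T_\rho f]=\EE[f(X)f(Y)]=\sum_{A\subset[n]}\rho^{|A|}\hat f(A)^2 .
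\end{equation}
We are interested in how large this can be when no single coordinate matters much. Writing
$x^{\sim i}$ for $x$ with its $i$-th sign reversed, the \emph{influences} of $f$ are
$$
\INF_i(f):=\EE\,|f(x)-f(x^{\sim i})|,\qquad \MAXINF(f):=\max_{i\in[n]}\INF_i(f).
$$
The benchmark is Gaussian. Let $\Phi(x)=\PP(G_1\le x)$, where $G_1,G_2$ are jointly normal standard
Gaussians with correlation $\rho$. For $a,b\in[0,1]$ set
\begin{equation}\label{eq:J}
J(a,b):=\PP\bigl(G_1\le\Phi^{-1}(a),\ G_2\le\Phi^{-1}(b)\bigr),\qquad \Lambda_\rho(a):=J(a,a).
\end{equation}
Then $\Lambda_\rho(a)$ is the limiting noise stability of majority functions, shifted so that their
means tend to $a$.

The \emph{majority is stablest} theorem, conjectured in \cite{KKMO} and proved by Mossel, O'Donnell
and Oleszkiewicz \cite{MOO}, says that for fixed $\rho<1$ a Boolean function $g$ with
$\MAXINF(g)\le\kappa$ satisfies $\Stab_\rho(g)\le\Lambda_\rho(\EE[g])+o(1)$ as $\kappa\to0$. Their
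proof combines an invariance principle with Borell's inequality \cite{Borell}, and its error is of
order $\log\log(1/\kappa)/\log(1/\kappa)$. De, Mossel and Neeman \cite{DMN} found an elementary
proof by induction on $n$, again with a logarithmic error. A polynomial error was obtained by Eldan,
Mikulincer and Raghavendra.

\begin{theorem}[{\cite[Theorem 5]{EMR}}]\label{thm:EMR}
There is an absolute constant $C$ such that every $\rho\in[0,1]$ and every $g:\DC\to\{0,1\}$ with
$\MAXINF(g)\le\kappa$ satisfy
$$
\Stab_\rho(g)\le\Lambda_\rho(\EE[g])+\frac{C}{1-\sqrt\rho}\,\kappa^{\frac{1-\rho}{27}}.
$$
\end{theorem}

The proof in \cite{EMR} evaluates $g$ along a diffusion in $[-1,1]^n$ and couples the resulting
martingale, through a time change, with a Gaussian model process from \cite{Eldan}. To compare the
two, it establishes a level-$1$ inequality for biased measures, by means of a central limit theorem
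in Wasserstein distance, and a hypercontractive inequality for the diffusion. Our purpose is to show
that none of these tools is needed. (The same paper proves a variant of the Courtade--Kumar
conjecture for its diffusion. That is a separate statement, which we do not treat.)

\subsection*{A nonlinear smoothing}

The proofs in \cite{MOO} and \cite{DMN} first smooth $g$, and it is this step that produces the
logarithm. Passing from $g$ to $T_{1-\eta}g$ may cost an amount of order $\eta$ in noise stability,
while hypercontractivity gains only a factor $\kappa^{O(\eta)}$. One is thus forced to take $\eta$
at least of order $1/\log(1/\kappa)$.

We apply the full noise $T_\rho$ instead, for which the gain is a fixed power of $\kappa$. The
function $T_\rho g$ is in general much less stable than $g$, but the loss can be recovered. Indeed,
$\Stab_\rho$ is convex and its gradient at $g$ is $2T_\rho g$. So any function whose inner product
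with $T_\rho g$ is nearly as large as that of $g$ is nearly as stable as $g$. Among $[0,1]$-valued
functions of given mean, that inner product is maximized by thresholding $T_\rho g$. Softening the
threshold to a ramp of width $\delta$ costs $O(\delta)$, and gives a function whose derivatives are
at most $1/\delta$ times those of $T_\rho g$. The power of $\kappa$ no longer depends on the
accuracy $\delta$, which can therefore be taken polynomially small.

\subsection*{Our results}

We prove the following bound, which also covers functions that are not Boolean.

\begin{theorem}\label{thm:main}
Let $\rho\in[0,1)$ and let $g:\DC\to[0,1]$ satisfy $\MAXINF(g)\le\kappa$. Then
$$
\Stab_\rho(g)\le\Lambda_\rho(\EE[g])+\frac{5}{(1-\rho)^{1/3}}\,\kappa^{\frac{1-\rho}{12}}.
$$
\end{theorem}

Theorem \ref{thm:EMR} follows with $C=5$. For $\rho<1$, we may assume $\kappa\le1$, since no
influence exceeds $1$, and we have $(1-\rho)^{1/3}\ge1-\rho\ge1-\sqrt\rho$. For $\rho=1$ no error
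term is needed, because $\Stab_1(g)\le\EE[g]=\Lambda_1(\EE[g])$.

The proof draws on several earlier ideas. The use of $J$ and of its Hessian is due to Mossel and
Neeman \cite{MN}. Proposition \ref{prop:tensor} is a form of the tensorization theorem of
\cite{DMN}, and we prove it by their method, with explicit constants in place of their unspecified
exponent. Lemma \ref{lem:small} is a routine use of hypercontractivity in the tradition of
\cite{KKL}. That a \emph{hard} threshold of the noisy function, chosen to preserve the mean, does
not decrease stability was used in Gaussian space by De, Mossel and Neeman \cite{DMN2}, to
approximate optimal partitions by polynomial threshold functions. The same monotonicity appears in
the theory of threshold dynamics \cite{EO}. Our contribution is the observation that a \emph{soft}
threshold can replace the smoothing step of \cite{DMN}, and that this alone gives a polynomial error.

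\section{The soft threshold}\label{sec:construction}

Fix $\rho\in[0,1)$ for the rest of the paper. For $f:\DC\to\RR$, let
$\partial_if(x):=\frac12x_i\bigl(f(x)-f(x^{\sim i})\bigr)$ be the $i$-th discrete derivative, which
does not depend on $x_i$. We measure the roughness of $f$ by
$$
\Delta(f):=\sum_{i=1}^n\EE\,|\partial_if|^3 .
$$
The next lemma produces a function that has the mean of $g$, almost the stability of $g$, and
roughness controlled by that of $T_\rho g$.

\begin{lemma}\label{lem:threshold}
Let $0<\delta<\frac12$ and let $g:\DC\to[0,1]$ satisfy $\delta\le\EE[g]\le1-\delta$. Then there is
a function $u:\DC\to[\delta,1-\delta]$ such that
$$
\EE[u]=\EE[g],\qquad \Stab_\rho(g)\le\Stab_\rho(u)+4\delta,\qquad
\Delta(u)\le\delta^{-3}\Delta(T_\rho g).
$$
\end{lemma}

\begin{proof}
Put $h=T_\rho g$, so that $0\le h\le1$. Let $\psi(r)$ be the point of $[\delta,1-\delta]$ nearest
to $r\in\RR$, and define
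$$
u:=\psi\Bigl(\frac{h-t}{\delta}\Bigr).
$$
For $t=-\delta$ we get $u\equiv1-\delta$, and for $t=1$ we get $u\equiv\delta$. By continuity we can
choose $t\in[-\delta,1]$ with $\EE[u]=\EE[g]$. Since $\psi$ is $1$-Lipschitz,
$|\partial_iu|\le|\partial_ih|/\delta$ at every point, which gives the bound on $\Delta(u)$.

Next we check that, pointwise,
\begin{equation}\label{eq:pointwise}
(g-u)(h-t)\le2\delta .
\end{equation}
Note that $|h-t|\le2$. Where $h-t\ge\delta$ we have $u=1-\delta$, so $g-u\le\delta$. Where
$h-t\le0$ we have $u=\delta$, so $u-g\le\delta$. Elsewhere $|h-t|\le\delta$ and $|g-u|\le1$. In each
case \eqref{eq:pointwise} follows.

Finally, expand the quadratic form $\Stab_\rho$ at $u=g-(g-u)$. It is nonnegative by
\eqref{eq:stab}, and $\EE[g-u]=0$, so
\[
\Stab_\rho(g)-\Stab_\rho(u)=2\,\EE[(g-u)h]-\Stab_\rho(g-u)\le2\,\EE[(g-u)(h-t)]\le4\delta .
\qedhere
\]
\end{proof}

\section{Majority is stablest}

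To use Lemma \ref{lem:threshold} we need two estimates. The first bounds the stability of a function
in terms of its roughness, provided that its values stay away from $0$ and $1$.

\begin{proposition}\label{prop:tensor}
For $0<\delta<\frac12$ and $u:\DC\to[\delta,1-\delta]$,
$$
\Stab_\rho(u)\le\Lambda_\rho(\EE[u])+\frac{4\,\Delta(u)}{3(1-\rho)\delta^2}.
$$
\end{proposition}

The second says that noise turns small influences into small roughness.

\begin{lemma}\label{lem:small}
If $g:\DC\to[0,1]$ satisfies $\MAXINF(g)\le\kappa$, then
$$
\Delta(T_\rho g)\le\frac{\kappa^{\frac{1-\rho}{2}}}{4(1-\rho)}.
$$
\end{lemma}

We prove these in Sections \ref{sec:tensor} and \ref{sec:small}. We also use the elementary bound
$\Lambda_\rho(a)\ge a^2$, which is contained in Lemma \ref{lem:J}(i) below.

\subsection{Proof of Theorem \ref{thm:main}}

Write $a=\EE[g]$. If $\kappa=0$ then $g$ is constant, and $\Stab_\rho(g)=a^2\le\Lambda_\rho(a)$.
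Assume $\kappa>0$ and set
$$
\delta:=(1-\rho)^{-1/3}\,\kappa^{\frac{1-\rho}{12}}.
$$
If $\min(a,1-a)\le\delta$, then $\Stab_\rho(g)-\Lambda_\rho(a)\le a-a^2\le\delta$ and we are done.
Otherwise $\delta<a<1-\delta$, and Lemma \ref{lem:threshold} provides a function $u$. Applying
Proposition \ref{prop:tensor} to $u$, and then Lemma \ref{lem:small} to $g$, we get
\begin{align*}
\Stab_\rho(g)\le\Stab_\rho(u)+4\delta
&\le\Lambda_\rho(a)+4\delta+\frac{4\,\Delta(T_\rho g)}{3(1-\rho)\delta^5}\\
&\le\Lambda_\rho(a)+4\delta+\frac{\kappa^{\frac{1-\rho}{2}}}{3(1-\rho)^2\delta^5}
=\Lambda_\rho(a)+4\delta+\frac{\delta}{3}.
\end{align*}
This is at most $\Lambda_\rho(a)+5\delta$, as required. \qed

\section{Stability of functions with small derivatives}\label{sec:tensor}

Proposition \ref{prop:tensor} rests on three properties of the function $J$ from \eqref{eq:J}, which
are verified in Section \ref{sec:J}. Subscripts on $J$ denote partial derivatives.

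\begin{lemma}\label{lem:J}
The function $J$ is smooth on $(0,1)^2$ and satisfies the following.
\begin{enumerate}
\item[(i)] $J(a,b)\ge ab$ for all $a,b\in[0,1]$.
\item[(ii)] $J_{aa}\alpha^2+2\rho J_{ab}\alpha\beta+J_{bb}\beta^2\le0$ on $(0,1)^2$, for all
$\alpha,\beta\in\RR$.
\item[(iii)] For $0<\delta<\frac12$, every third-order partial derivative of $J$ is at most
$K:=\frac{1}{(1-\rho)\delta^2}$ in absolute value on $[\delta,1-\delta]^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:tensor}]
Let $X,Y$ be $\rho$-correlated. We reveal their coordinates one at a time, setting
$$
M_k:=\EE[u(X)\,|\,X_1,\dots,X_k],\qquad N_k:=\EE[u(Y)\,|\,Y_1,\dots,Y_k].
$$
Both sequences stay in $[\delta,1-\delta]$. Their increments are $M_k-M_{k-1}=\alpha_kX_k$ and
$N_k-N_{k-1}=\beta_kY_k$, where
$$
\alpha_k:=\EE[\partial_ku(X)\,|\,X_1,\dots,X_{k-1}],\qquad
\beta_k:=\EE[\partial_ku(Y)\,|\,Y_1,\dots,Y_{k-1}].
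$$
Expand $J(M_k,N_k)$ to second order around $(M_{k-1},N_{k-1})$, and average over $(X_k,Y_k)$, which
is independent of the earlier coordinates. The linear term has mean zero. Since $X_k^2=Y_k^2=1$ and
$\EE[X_kY_k]=\rho$, the quadratic term has nonpositive mean by Lemma \ref{lem:J}(ii). By Lemma
\ref{lem:J}(iii), the remainder is at most
$$
\frac K6\bigl(|\alpha_k|+|\beta_k|\bigr)^3\le\frac{2K}{3}\bigl(|\alpha_k|^3+|\beta_k|^3\bigr).
$$
Jensen's inequality bounds both $\EE|\alpha_k|^3$ and $\EE|\beta_k|^3$ by $\EE|\partial_ku|^3$.
Hence
$$
\EE[J(M_k,N_k)]\le\EE[J(M_{k-1},N_{k-1})]+\frac{4K}{3}\,\EE|\partial_ku|^3 .
$$
Sum over $k$, noting that $M_0=N_0=\EE[u]$, $M_n=u(X)$ and $N_n=u(Y)$. Together with Lemma
\ref{lem:J}(i), this gives
\[
\Stab_\rho(u)=\EE[u(X)u(Y)]\le\EE[J(u(X),u(Y))]\le\Lambda_\rho(\EE[u])+\frac{4K}{3}\Delta(u).
\qedhere
\]
\end{proof}

\section{Noise makes derivatives small}\label{sec:small}

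Here we need the one result that we quote without proof.

\begin{fact}[Hypercontractivity, \cite{Bonami}; see {\cite[Chapter 9]{OD}}]\label{fact:hyper}
If $p\ge2$ and $\sigma\in[0,1]$ satisfy $\sigma^2(p-1)\le1$, then $\|T_\sigma f\|_p\le\|f\|_2$ for
every $f:\DC\to\RR$.
\end{fact}

\begin{proof}[Proof of Lemma \ref{lem:small}]
From $\partial_ig=\sum_{A\ni i}\hat g(A)\chi_{A\setminus\{i\}}$ we see that
$\partial_iT_\rho g=\rho\,T_\rho\partial_ig$ and that
$$
S_i:=\|T_{\sqrt\rho}\,\partial_ig\|_2^2=\sum_{A\ni i}\rho^{|A|-1}\hat g(A)^2 .
$$
As $|\partial_ig|\le1$, we have $|T_\rho\partial_ig|\le1$ and
$S_i\le\EE|\partial_ig|^2\le\EE|\partial_ig|\le\kappa$. Apply Fact \ref{fact:hyper} to
$f=T_{\sqrt\rho}\,\partial_ig$ with $\sigma=\sqrt\rho$ and $p=3-\rho$, which is allowed because
$\rho(2-\rho)\le1$. This yields
$$
\EE\,|\partial_iT_\rho g|^3\le\EE\,|T_\rho\partial_ig|^{3-\rho}\le S_i^{\frac{3-\rho}{2}}
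\le\kappa^{\frac{1-\rho}{2}}S_i .
$$
It remains to sum over $i$. Since $k\rho^{k-1}\le1+\rho+\dots+\rho^{k-1}\le\frac1{1-\rho}$ for all
$k\ge1$,
\[
\sum_{i=1}^nS_i=\sum_{A\ne\emptyset}|A|\rho^{|A|-1}\hat g(A)^2
\le\frac{\mathrm{Var}(g)}{1-\rho}\le\frac1{4(1-\rho)} .
\qedhere
\]
\end{proof}

\section{Properties of the function $J$}\label{sec:J}

We finish with the calculus that was postponed in Section \ref{sec:tensor}.

\begin{proof}[Proof of Lemma \ref{lem:J}]
Let $\vphi=\Phi'$, and for $a,b\in(0,1)$ put
$$
x=\Phi^{-1}(a),\qquad y=\Phi^{-1}(b),\qquad s=\sqrt{1-\rho^2},\qquad w=\frac{y-\rho x}{s}.
$$
Thus $dx/da=1/\vphi(x)$ and $dy/db=1/\vphi(y)$. Conditioning on $G_1$ gives
$J(a,b)=\int_{-\infty}^x\Phi\bigl(\frac{y-\rho z}{s}\bigr)\vphi(z)\,dz$, so $J$ is smooth and
$J_a=\Phi(w)$. Let $q=\vphi(x)\vphi(w)/s$. This is the density of $(G_1,G_2)$ at $(x,y)$, so it is
symmetric in $x$ and $y$. Differentiating $J_a$, and using the symmetry of $J$ for the last formula,
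we find
$$
J_{aa}=-\frac{\rho\,\vphi(w)}{s\,\vphi(x)}=-\frac{\rho\,q}{\vphi(x)^2},\qquad
J_{ab}=\frac{q}{\vphi(x)\vphi(y)},\qquad
J_{bb}=-\frac{\rho\,q}{\vphi(y)^2}.
$$
The expression in (ii) therefore equals
$-\rho\,q\,\bigl(\frac{\alpha}{\vphi(x)}-\frac{\beta}{\vphi(y)}\bigr)^2\le0$. Moreover, for
$b\in(0,1)$ the continuous function $a\mapsto J(a,b)$ is concave on $[0,1]$, with $J(0,b)=0$ and
$J(1,b)=b$. This proves (i), the cases $b\in\{0,1\}$ being equalities.

For (iii), by symmetry it is enough to bound
$$
J_{aaa}=-\frac{\rho\,\vphi(w)}{s\,\vphi(x)^2}\Bigl(x+\frac{\rho w}{s}\Bigr)
\qquad\text{and}\qquad
J_{aab}=\frac{\rho\,w\,\vphi(w)}{s^2\,\vphi(x)\vphi(y)}.
$$
If $a\in[\delta,1-\delta]$, then
$\delta\le\Phi(-|x|)=\vphi(x)\int_0^\infty e^{-|x|r-r^2/2}\,dr$. Dropping either term of the
exponent gives
$$
\frac{|x|}{\vphi(x)}\le\frac1\delta,\qquad\frac1{\vphi(x)}\le\frac{\sqrt{\pi/2}}{\delta},
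$$
and the same holds for $y$. Also $\vphi(w)\le1/\sqrt{2\pi}$ and
$|w|\vphi(w)\le1/\sqrt{2\pi e}<\frac14$. Consequently,
$$
|J_{aaa}|\le\frac{1}{2s\delta^2}+\frac{\pi}{8s^2\delta^2},\qquad
|J_{aab}|\le\frac{\pi}{8s^2\delta^2}.
$$
Both are at most $K$, because $\frac12+\frac\pi8<1$ and $s\ge s^2\ge1-\rho$.
\end{proof}

\end{document}
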